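\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\slp}{sl}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\sz}[1]{\lVert #1\rVert}

\title{On the Number of Gamma Factors in the Local Converse Theorem for $\GL(n,F)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

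\begin{abstract}
We prove that, over a $p$-adic field $F$, every irreducible generic representation of $\GL(n,F)$ is determined by a bounded number of its gamma factors with twists of rank at most $n/2$. The bound does not depend on the depth. For supercuspidal representations with a given central character and large $p$, we show that $(n-1)[F:\Qp]+O(\log n)$ gamma factors suffice, and that the main term is optimal. In characteristic $p$ no such bound exists: with twists of rank less than $n$, the number required grows linearly with the depth.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field whose residue field has $q=p^f$ elements, and let $n\ge2$. By a \emph{twist of rank $r$} we mean an irreducible generic representation $\tau$ of $\GL(r,F)$. Rankin--Selberg theory \cite{JPSS} attaches to $\tau$ and an irreducible generic representation $\pi$ of $\GL(n,F)$ a rational function $\gamma(s,\pi\times\tau,\psi_F)$ of $q^{-s}$. Henniart \cite{He93} showed that these functions, for $r<n$, determine $\pi$. The range conjectured by Jacquet was reached by Chai \cite{Chai} and by Jacquet and Liu \cite{JL}; see also \cite{JNS}.

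\begin{theorem*}[Local converse theorem]
Two irreducible generic representations of $\GL(n,F)$ having the same gamma factors against all twists of rank at most $n/2$ are isomorphic.
\end{theorem*}

Much work has gone into finding how few twists are really needed. The rank cannot be lowered in general \cite{A,ALST}. Smaller twisting sets are known for simple supercuspidals \cite{AL,BH14} and for many representations of depth zero \cite{NZ}. Luo and Stevens \cite{LS} determine their middle supercuspidals of $\GL(2N,F)$ using tame characters and the simple supercuspidals of $\GL(N,F)$, which amounts to about $q^2$ gamma factors. Adrian, Horzepa and Luo \cite{AHL} treat the analogous representations of $\GL(kN,F)$. For a general supercuspidal, the only bound we know of on the \emph{number} of gamma factors is the obvious one: use one twist for each rival of the same depth and central character. That bound is exponential in the depth.

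In this paper we show that, in characteristic zero, the number does not grow with the depth at all.

\begin{theorem}\label{ThmA}
Let $F$ be a finite extension of $\Qp$. There is a constant $C(n,F)$ with the following property. For every irreducible generic representation $\pi$ of $\GL(n,F)$ there is a set $T$ of at most $C(n,F)$ twists, of rank at most $n/2$, such that any irreducible generic $\pi'$ with
\[
\gamma(s,\pi'\times\tau,\psi_F)=\gamma(s,\pi\times\tau,\psi_F)\qquad\text{for all }\tau\in T
\]
is isomorphic to $\pi$.
\end{theorem}

For precise counts we work, as in \cite{LS}, among supercuspidals with a fixed central character. For $\pi$ supercuspidal, let $N_r(\pi)$ be the least number of twists of rank at most $r$ whose gamma factors distinguish $\pi$ from all other supercuspidals with the same central character. Thus $N_{n-1}(\pi)\le N_{n/2}(\pi)$. When $F$ is $p$-adic we put $m=[F:\Qp]$ and $e=e(F|\Qp)$. The letter $c_0$ denotes an absolute constant.

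\begin{theorem}\label{ThmB}
Let $F$ be a finite extension of $\Qp$.
\begin{enumerate}
\item If $p>n^2e$, every supercuspidal representation $\pi$ of $\GL(n,F)$ satisfies
\[
N_{n/2}(\pi)\le (n-1)m+\log_2n+c_0.
\]
\item For every $p$ and every integer $d>4e$, some supercuspidal $\pi$ of depth $d$ has $N_{n-1}(\pi)\ge(n-1)m$.
\end{enumerate}
\end{theorem}

The main term $(n-1)m$ is the dimension of a maximal torus of $\mathrm{PGL}(n,F)$ as a $p$-adic Lie group. Only finitely many fields of degree $m$ have $p\le n^2e$, so Theorems \ref{ThmA} and \ref{ThmB} bound $N_{n/2}(\pi)$ in terms of $n$ and $m$ alone. When $p>n^2e$, the representations of \cite{LS,AHL} need at most ten gamma factors (Remark \ref{RemMiddle}).

If twists of rank $n-1$ are allowed, we obtain good bounds over every local field.

\begin{theorem}\label{ThmC}
Let $\pi$ be a supercuspidal representation of $\GL(n,F)$ of depth $d$.
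\begin{enumerate}
\item For every $F$, we have $N_{n-1}(\pi)\le 2n^2(d+1)\log_2q$.
\item If $F$ is $p$-adic, with $p$ arbitrary, then $N_{n-1}(\pi)\le c_0\,n^{c_0}\,m\log(2m)$.
\item If $F$ has characteristic $p$ and $d\ge1$ is an integer, there is a $\pi$ of depth $d$ with $N_{n-1}(\pi)\ge (n-1)f(d-2)/4$.
\end{enumerate}
\end{theorem}

In particular Theorem \ref{ThmA} is false in characteristic $p$. In all the upper bounds one can insist on supercuspidal twists at the cost of a factor $n$, by multiplicativity. We impose no condition on the depth of the twists. For $p\le n^2e$ and rank at most $n/2$, our bound is exponential in $m$ and in a power of $n$. We expect that this is a defect of the proof.

\begin{conjecture}
For every $p$-adic field $F$ and every supercuspidal $\pi$, we have $N_{n/2}(\pi)\le c_0\,nm$.
\end{conjecture}

We work mostly with Langlands parameters, as in \cite{ALST,AHL}. In the typical case the parameter is induced from a character $\theta$ of a field $E$ of degree $n$, and the logarithm attaches to $\theta$ an element $\beta\in E$. A polynomial $A$ of degree at most $n/2$ gives a twist whose gamma factor records $\theta(A(\beta))$, up to a nonlinear correction. By the polynomial form of Thue's lemma, the values $A(\beta)$ generate $E^\times$. In characteristic zero this group is topologically finitely generated, and the correction can be removed by raising to a power of $p$.

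We also use the stability theorem of Deligne and Henniart \cite{DH}, and expansions in key polynomials in the manner of MacLane \cite{Mac}. In depth zero we use Katz's hypergeometric sheaves \cite{Katz}; a related use of Kloosterman sheaves appears in Yun's appendix to \cite{NZ}. The local converse theorem is used only to remove a finite list of rivals. Theorem \ref{ThmC}(1) comes from an orthogonality relation in the Kirillov model and a random choice of twists.

Section \ref{SecPrelim} collects facts on local factors and proves the basic twisting formula. Section \ref{SecLarge} treats large $p$, and Section \ref{SecAll} treats arbitrary $p$-adic fields. Section \ref{SecRank} contains the results for rank $n-1$ and the lower bounds.

\section{Preliminaries and background}\label{SecPrelim}

\subsection{Notation}

For a finite separable extension $E/F$ we use the standard notation $\OO_E$, $\PP_E$, $k_E$, $U_E^i$ and $W_E$. Characters of $E^\times$ need not be unitary. They are identified with characters of $W_E$, and are pulled back to larger fields by the norm, often without a change of name. We fix $\psi_F$ trivial on $\PP_F$ but not on $\OO_F$, and put $\psi_E=\psi_F\circ\tr_{E/F}$.

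Suppose that $F$ is $p$-adic. Let $v$ be the valuation of $\bar F$ with $v(p)=1$, and let $\mathfrak m=\{x:v(x)>0\}$. We put
\[
\sz{x}=-v(x),\qquad \sz{x}^+=\max(\sz{x},0).
\]
We call $\sz{x}$ the \emph{size} of $x$ and $\sz{x-y}$ the \emph{distance} from $x$ to $y$. Radii of discs are measured on this logarithmic scale.

If $K$ is the fixed field of the stabilizer of a disc $D$ in $\mathrm{Gal}(\bar F/F)$, then $K\subset F(x)$ for all $x\in D$. A special case is Krasner's lemma: if $\Delta$ is the least distance between two conjugates of $\beta$, then $\sz{x-\beta}<\Delta$ implies $F(\beta)\subset F(x)$.

Let $K/F$ be finite and $\beta_0\in K$, and let $\iota$ run over the $F$-embeddings of $K$. The ultrametric inequality gives, for all $y\in\bar F$,
\begin{equation}\label{EqG}
\sum_\iota\sz{y-\iota\beta_0}^+=G(t(y)),\qquad t(y)=\min_\iota\sz{y-\iota\beta_0}^+,\quad G(u)=\sum_\iota\max(u,\sz{\beta_0-\iota\beta_0}).
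\end{equation}
On $u\ge0$ the function $G$ is piecewise linear, with slopes between $1$ and $[K:F]$.

Finally, let $E=F(\beta)$ have degree $n$. The values at $\beta$ of the polynomials of degree at most $n/2$ form a subspace $V$ with $2\dim V>n$, so $uV\cap V\ne0$ for each $u\in E^\times$. This is Thue's lemma:
\begin{equation}\label{EqThue}
\text{every $u\in E^\times$ equals $A_1(\beta)/A_2(\beta)$ with $A_i\in F[X]$, $\deg A_i\le n/2$.}
\end{equation}

\subsection{Twisted local factors}

An irreducible generic representation is determined by its supercuspidal support, and its gamma factors depend only on that support. By the local Langlands correspondence \cite{HT,He00,LRS}, we may therefore replace irreducible generic representations by semisimple representations of $W_F$. Supercuspidals correspond to irreducible representations, central characters to determinants, and depths to slopes.

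For a semisimple representation $V$ of $W_E$, write $\gamma(V)=\gamma(s,V,\psi_E)$ and $\epsilon(V)=\epsilon(\frac12,V,\psi_E)$. The factor $\epsilon$ is multiplicative, and is inductive up to a constant depending only on the fields and the dimension. Over $F$, with $X=q^{-s}$ and $\sw$ the Swan conductor, we have
\begin{equation}\label{EqShape}
\gamma(V)=\text{const}\cdot X^{\sw(V)}\prod_a\frac{1-aX}{1-qaX}.
\end{equation}
Here $a$ runs over the Frobenius eigenvalues of the unramified constituents of $V$. Hence $\gamma(V)$ determines $\sw(V)$ and these constituents. If there are none, it also determines $\epsilon(V)$.

We say that $c\in E^\times$ \emph{represents} a character $\theta$ of slope $a\ge1$ if $\theta(1+z)=\psi_E(cz)$ for all $z\in\PP_E^{\lfloor a/2\rfloor+1}$.

\begin{theorem}[{\cite[Th\'eor\`eme 4.6]{DH}}]\label{ThmDH}
Suppose that all slopes of a representation $V$ of $W_E$ are at least $a>0$. There is $c\in E^\times$ such that
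\[
\epsilon(V\otimes W)/\epsilon(V\otimes W')=(\det W/\det W')(c)^{-1}
\]
whenever $\dim W=\dim W'$ and all slopes of $W$ and $W'$ are less than $a/2$. If $V$ is a character, any element representing it can be taken for $c$.
\end{theorem}

The last assertion follows by taking $W$ and $W'$ to be characters \cite[\S23.8]{BH06}. We also need a crude count.

\begin{lemma}\label{LemCount}
Up to unramified twist, $W_E$ has at most $k\,|k_E|^{k(kd+1)}$ irreducible representations of dimension $k$ and slope at most $d$.
\end{lemma}

\begin{proof}
Let $D$ be a central division algebra of dimension $k^2$ over $E$. By the Langlands and Jacquet--Langlands correspondences \cite{DKV,Bad}, which preserve conductors, these classes inject into the classes of irreducible representations of $D^\times/U_D^{\lfloor kd\rfloor+1}$. After an unramified twist, a uniformizer $\varpi_E$ acts trivially. The quotient of this group by $\varpi_E^{\mathbb Z}$ has order at most $k|k_E|^{k(kd+1)}$.
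\end{proof}

\subsection{Parameters of characters}

From here until the end of Section \ref{SecAll}, the field $F$ is $p$-adic. A real quantity is \emph{bounded} if its absolute value is at most a polynomial in $n$ with absolute coefficients. The letter $B$ denotes a positive bounded number, not always the same one.

The different of $L/F$ satisfies $v(\mathfrak d_{L/F})\le1+v([L:F])$, which is bounded for all fields considered below. The character $\psi_L$ is trivial on $\PP_L$ and non-trivial on $\mathfrak d_{L/F}^{-1}$. Therefore
\begin{equation}\label{EqDual}
\psi_L(yz)=1\text{ for all $z\in L$ with }v(z)>u\quad\Longrightarrow\quad\sz{y}\le u+v(\mathfrak d_{L/F}).
\end{equation}
For a representation $V$ of $W_L$, let $\slp(V)$ be its largest slope divided by $e(L|\Qp)$. This number does not increase under restriction to a finite extension.

A \emph{parameter} of a character $\theta$ of $L^\times$ is an element $\beta\in L$ such that
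\[
\theta(\exp z)=\psi_L(\beta z)\qquad\text{whenever }z\in L,\ v(z)>1/(p-1).
\]
Every character has a parameter, and every element of $L$ is a parameter of some character. Parameters add when characters are multiplied, and are unchanged under pullback by the norm.

Call $L$ \emph{very tame} if $p\ge5$ and $e(L|\Qp)\le(p-1)/2$. Then $\exp$ maps $\PP_L$ onto $U_L^1$ and $\psi_L$ is non-trivial on $\OO_L$. In this case the parameter is well defined modulo $\OO_L$, and $\slp(\theta)=\sz{\beta}^+$.

\begin{lemma}\label{LemParam}
For any $L$ as above, $\slp(\theta)-\sz{\beta}^+$ is bounded. If $\sz\beta\ge B$ and $c$ represents $\theta$, then $\sz{c-\beta}\le\frac12\sz\beta+B$.
\end{lemma}

\begin{proof}
We have $\theta(\exp z)=1$ for $v(z)>\max(\sz\beta,1)$. Together with \eqref{EqDual}, this gives the first assertion. For $v(z)>\frac12\sz\beta+B$ we have $v(\log(1+z)-z)\ge2v(z)-1$, and so $\psi_L(cz)=\theta(1+z)=\psi_L(\beta z)$. Now apply \eqref{EqDual} again.
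\end{proof}

\begin{lemma}\label{LemTwist}
Let $\theta,\chi$ be characters of $L^\times$ with parameters $\beta,\delta$. Suppose that either
\begin{enumerate}
\item[(a)] $L$ is very tame, $\sz\beta>0$ and $\sz\delta<\sz\beta$; or
\item[(b)] $\sz\beta\ge B$, for a suitable bounded $B$, and $\sz\delta\le\sz\beta-4$.
\end{enumerate}
Then
\[
\epsilon(\theta\chi)/\epsilon(\theta)=\chi(\beta)^{-1}\,\psi_L\big(\delta-(\beta+\delta)\log(1+\delta/\beta)\big).
\]
\end{lemma}

\begin{proof}
Put $\mathfrak a=\PP_L$ in case (a) and $\mathfrak a=p^4\OO_L$ in case (b). Let $a$ be the slope of $\theta$, and let $c$ represent $\theta$. The factor $\epsilon(\theta)$ is the Gauss integral $\int\theta(x)^{-1}\psi_L(x)|x|_L^{-1/2}dx$, for the self-dual measure. Only the coset $cU_L^{\lceil a/2\rceil}$ contributes \cite[\S23.6]{BH06}. This coset lies in $\beta\exp\mathfrak a$: in case (a) we may take $c=\beta$, and in case (b) we use Lemma \ref{LemParam}. Hence
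\[
\epsilon(\theta)=\theta(\beta)^{-1}\psi_L(\beta)\,|\beta|_L^{1/2}\int_{\mathfrak a}\psi_L\big(\beta(\exp z-1-z)\big)\,dz.
\]
We have $\exp z-1-z=w^2/2$, where
\[
w=z\Big(1+\sum_{k\ge1}\frac{2z^k}{(k+2)!}\Big)^{1/2}.
\]
Recall that $v((k+2)!)\le(k+1)/(p-1)$. It follows that every term of the sum has positive valuation on $\mathfrak a$, and valuation at least $3$ if $p=2$. So $z\mapsto w$ is an isometry of $\mathfrak a$ onto itself, and
\[
\epsilon(\theta)=\theta(\beta)^{-1}\psi_L(\beta)g(\beta),\qquad g(\beta)=|\beta|_L^{1/2}\int_{\mathfrak a}\psi_L(\beta w^2/2)\,dw.
\]
The same formula holds for $\theta\chi$, with $\beta+\delta$ in place of $\beta$. Since $1+\delta/\beta\in1+\mathfrak a$ is the square of a unit, $g(\beta+\delta)=g(\beta)$. The quotient of the two formulas is $\chi(\beta)^{-1}(\theta\chi)(1+\delta/\beta)^{-1}\psi_L(\delta)$, which is the stated expression.
\end{proof}

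For each non-zero $A\in F[X]$ we fix a twist $\tau_A$ of rank $\deg A$, as follows. It is the direct sum, over the irreducible factors of $A$ counted with multiplicity, of representations $\Ind_{F(x)/F}\nu_x$. Here $x$ is a root of the factor and $\nu_x$ is a character with parameter $-x$.

\begin{corollary}\label{CorTwist}
Let $[E:F]=n$ and $\deg A\le n/2$. Let $\theta,\chi$ be characters of $E^\times$ with parameters $\beta,\delta$, where $\chi$ is trivial on $F^\times$. Suppose that, for every root $x$ of $A$, the pair $(\beta-x,\delta)$ satisfies (a) or (b) over $E(x)$. Then
\[
\frac{\epsilon(\Ind_{E/F}(\theta\chi)\otimes\tau_A)}{\epsilon(\Ind_{E/F}\theta\otimes\tau_A)}=\chi(A(\beta))^{-1}\psi_E(-H_A(\delta)),\qquad H_A(\delta)=\int_0^\delta\log\frac{A(\beta+t)}{A(\beta)}\,dt,
\]
where the power series is integrated term by term.
\end{corollary}

\begin{proof}
By Mackey's formula, the tensor products are sums of representations induced from characters of the fields $E(x)$, with parameters $\beta-x+\delta$ and $\beta-x$ respectively. Apply Lemma \ref{LemTwist} to each summand, and note that
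\[
(b+\delta)\log(1+\delta/b)-\delta=\int_0^\delta\log(1+t/b)\,dt.
\]
The leading coefficient of $A$ is killed by $\chi$.
\end{proof}

\subsection{Central characters}

The following is a form of \cite[Corollary 2.7]{JNS} and \cite[Proposition 1.2]{LS}.

\begin{lemma}\label{LemCentral}
Let $\sigma$ be semisimple. There are $m+4$ characters of $F^\times$ such that any semisimple $\sigma'$ of the same dimension, with the same gamma factors against these characters, has $\det\sigma'=\det\sigma$.
\end{lemma}

\begin{proof}
The trivial character gives $\sw\sigma'=\sw\sigma$, so all slopes of $\sigma$ and $\sigma'$ are at most $\sw\sigma$. Fix $a>2\sw\sigma$ and topological generators $u_1,\dots,u_{m+1}$ of $\OO_F^\times$. Twist by characters represented by $\varpi_F^{-a}$, $\varpi_F^{-a-1}$ and the $u_i\varpi_F^{-a}$. By Theorem \ref{ThmDH}, the two determinants agree on these elements, which generate $F^\times$ topologically.
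\end{proof}

\section{Large residual characteristic}\label{SecLarge}

In this section $p>n^2e$. Every field over which we compute a local factor has degree at most $n^2/2$ over $F$, and so is very tame. We fix an irreducible representation $\sigma$ of dimension $n$. A \emph{rival} is an irreducible $\sigma'$ of dimension $n$ which has the same determinant as $\sigma$, and the same gamma factors against the twists chosen so far.

\subsection{The first twist}\label{SubFirst}

Since $p\nmid n$, we can write $\sigma=\Ind_{E/F}\theta$ and $\sigma'=\Ind_{E'/F}\theta'$ with $\theta,\theta'$ characters \cite{Moy}. Let $\beta,\beta'$ be their parameters.

Since $p>n$, the mean of the conjugates of $\beta$ lying in a given disc is again in that disc. It generates the fixed field of the stabilizer of the disc. Replacing $\beta$ by the mean of its conjugates at distance at most $0$, we may assume that distinct conjugates of $\beta$ are at positive distance.

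If $F(\beta)\neq E$, put $\Delta=0$. Otherwise, let $\Delta>0$ be the least distance between two conjugates of $\beta$. Let $D$ be the closed disc of radius $\Delta$ about $\beta$. Let $\beta_0$ be the mean of the conjugates of $\beta$ in $D$, and put $K=F(\beta_0)$ and $n_1=[E:K]$. In both cases:
\begin{itemize}
\item $n_1\ge2$;
\item the other conjugates of $\beta_0$ lie outside $D$;
\item $\sz{\beta-\beta_0}^+=\Delta$, by Krasner's lemma when $\Delta>0$.
\end{itemize}

If $\nu$ is a character of a field $K'$ with parameter $-x$, Mackey's formula gives
\begin{equation}\label{EqSwan}
\sw(\sigma'\otimes\Ind_{K'/F}\nu)=e\sum_{\iota,\jmath}\sz{\iota\beta'-\jmath x}^+,
\end{equation}
the sum being over the embeddings of $E'$ and of $K'$.

Fix a character $\theta_0$ of $K^\times$ with parameter $\beta_0$. Our first twist is $\tau_0=\Ind_{K/F}\theta_0^{-1}$, of rank $n/n_1\le n/2$. By \eqref{EqSwan} and \eqref{EqG}, a rival has $t(\beta')=t(\beta)$. After conjugating $(E',\theta')$, we therefore have
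\begin{equation}\label{EqFirst}
\sz{\beta'-\beta_0}^+=\Delta,\qquad K\subset E'.
\end{equation}

\subsection{The case $\Delta=0$}

Let $k_0$ be a field with $q_0$ elements and a fixed non-trivial additive character $\psi$. Let $k_1$ and $k$ be its extensions of degrees $n_1$ and $r=\lfloor n_1/2\rfloor$. Put $Q=|k|$ and $R=k_1\otimes_{k_0}k$. For characters $\alpha$ of $k_1^\times$ and $\lambda$ of $k^\times$, set
\[
g(\alpha,\lambda)=\sum_{x\in R^\times}\alpha(\mathrm N_{R/k_1}x)^{-1}\lambda(\mathrm N_{R/k}x)^{-1}\psi(\tr_{R/k_0}x).
\]
If $\alpha$ is regular, meaning that it has $n_1$ distinct conjugates, then $|g(\alpha,\lambda)|^2=Q^{n_1}$.

\begin{lemma}\label{LemGauss}
If $\alpha,\alpha'$ are regular and not conjugate, then $z(\lambda)=g(\alpha',\lambda)/g(\alpha,\lambda)$ takes any given value for at most $3n_1Q^{3/4}$ characters $\lambda$.
\end{lemma}

\begin{proof}
Let $h\ge1$. By orthogonality, $\sum_\lambda z(\lambda)^h=(Q-1)Q^{-hn_1}S_h$, where $S_h$ is an exponential sum over the $k$-points of the torus
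\[
\Big\{(x_1,\dots,x_h,y_1,\dots,y_h)\in(R^\times)^{2h}:\ \prod\mathrm N_{R/k}x_i=\prod\mathrm N_{R/k}y_i\Big\}.
\]
Over $\bar k$ the torus splits. The corresponding rank one sheaf then becomes the one whose cohomology is the stalk at $1$ of a hypergeometric complex of type $(hn_1,hn_1)$. Its two lists of characters consist of conjugates of $\alpha'$ and of $\alpha$ (up to a common inversion), so they are disjoint. By \cite[Theorem 8.4.2]{Katz}, the compactly supported cohomology is concentrated in degree $2hn_1-1$ and has dimension at most $hn_1$. Deligne's theorem \cite{De} now gives
\[
\Big|\sum_\lambda z(\lambda)^h\Big|\le hn_1Q^{1/2}.
\]

Suppose that the value $z_0$ is taken $N$ times. Summing the non-negative Fej\'er kernel $\sum_{|h|<H}(1-|h|/H)(z(\lambda)/z_0)^h$ over $\lambda$ gives $NH\le Q+n_1H^2Q^{1/2}$. Take $H=\lceil Q^{1/4}\rceil$.
\end{proof}

\begin{proposition}\label{PropZero}
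If $\Delta=0$, then $n+c_0$ twists of rank at most $n/2$ exclude every rival other than $\sigma$.
\end{proposition}

\begin{proof}
By \eqref{EqFirst}, the character $\theta'\theta_0^{-1}$ is tame, so it induces an irreducible tame representation of $W_K$ of dimension $n_1$. The same holds for $\theta\theta_0^{-1}$. We may therefore take $E=E'$ to be the unramified extension of $K$ of degree $n_1$, with $\theta=\theta_0\alpha$ and $\theta'=\theta_0\alpha'$. Here $\alpha,\alpha'$ are tame, with regular reductions $\bar\alpha,\bar\alpha'$.

The determinant condition says that $\alpha'=\alpha$ on $F^\times$. So each $\bar\alpha'$ comes from at most $e(E|F)\le n$ characters $\alpha'$.

Use the notation above with $k_0=k_K$, and note that $q_0\ge p>n^2$. The inequality $Q\ge(6n_1)^8$ holds if $n_1\ge18$, and also if $q_0\ge102^8$. When it fails, both $q_0$ and $n$ are less than an absolute constant, and hence so is the number of rivals. We then remove them one at a time by the local converse theorem.

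Assume now that $Q\ge(6n_1)^8$. Let $K_r/K$ be unramified of degree $r$. Extend each character $\lambda$ of $k^\times$ to a tame character of $K_r^\times$, and put $\tau_\lambda=\Ind_{K_r/F}(\theta_0^{-1}\lambda)$. This twist has rank at most $n/2$.

Decompose $\epsilon(\sigma'\otimes\tau_\lambda)/\epsilon(\sigma\otimes\tau_\lambda)$ by Mackey's formula. The double cosets inside $W_K$ give tame ramified characters, and together they contribute $g(\bar\alpha',\lambda)/g(\bar\alpha,\lambda)$. Every other double coset gives a character with parameter $\beta_0-\iota\beta_0$, of positive size. By Lemma \ref{LemTwist}(a) with $\delta=0$, its contribution does not depend on $\lambda$. So for a rival, $z(\lambda)$ takes the same value at all the $\lambda$ that we use.

Choose $26$ characters $\lambda$ independently and uniformly at random. Let $\bar\alpha'$ be regular and not conjugate to $\bar\alpha$. By Lemma \ref{LemGauss}, the probability that $z$ is constant on the chosen characters is at most
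\[
(6n_1Q^{-1/4})^{25}\le Q^{-25/8}.
\]
There are fewer than $q_0^{n_1}\le Q^3$ such $\bar\alpha'$, so some choice excludes them all. After conjugating we then have $\bar\alpha'=\bar\alpha$. At most $n-1$ rivals other than $\sigma$ remain, and the local converse theorem removes them.
\end{proof}

\subsection{Recovering the field when $\Delta>0$}

\begin{proposition}\label{PropField}
If $\Delta>0$, there are at most six twists of rank at most $n/2$, including $\tau_0$, after which every rival has the form $\Ind_{E/F}(\theta\chi)$. Here $\chi$ is trivial on $F^\times$ and has a parameter $\delta$ with $\sz\delta<\Delta$.
\end{proposition}

\begin{proof}
Let $\Phi,\Phi'\in K[X]$ be the characteristic polynomials of $b=\beta-\beta_0\in E$ and $b'=\beta'-\beta_0\in E'$. Both have degree $n_1$, and all their roots have size $\Delta$.

Let $e_1$ be the order of $\Delta$ modulo $v(K^\times)$. It divides $n_1$, since $\sz{\Phi(0)}=n_1\Delta$. Put $f_1=n_1/e_1$, and choose $\kappa\in K$ of size $e_1\Delta$. The coefficient of $X^i$ in $\Phi$ has size at most $(n_1-i)\Delta$, and equality requires $e_1\mid i$. Hence there is a monic $\bar\Phi\in k_K[Y]$ of degree $f_1$ such that
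\begin{equation}\label{EqRed}
\kappa^{-f_1}\Phi(t)\equiv\bar\Phi(t^{e_1}/\kappa)\pmod{\mathfrak m}\qquad\text{for }\sz t\le\Delta.
\end{equation}
Define $\bar\Phi'$ in the same way.

Let $\sz t\le\Delta$ and $[K(t):K]\le n_1/2$, and put $x=\beta_0+t$. Choose a character $\nu$ of $K(t)^\times$ with parameter $-x$, and a character $\eta$ whose kernel is exactly $U^1_{K(t)}$. We claim that the two twists $\Ind\nu$ and $\Ind(\nu\eta)$ force
\begin{equation}\label{EqAgree}
\bar\Phi'(y)=\bar\Phi(y),\qquad y=t^{e_1}/\kappa\bmod\mathfrak m.
\end{equation}

Let $\beta_i$ and $\beta_i'$ be the images of $\beta$ and $\beta'$ under the $n$ embeddings of $E$ and $E'$. Each conjugate of $D$ contains $n_1$ of the $\beta_i$ and $n_1$ of the $\beta'_i$. Within a conjugate other than $D$, all the differences $\beta_i-x$ and $\beta'_i-x$ agree up to factors in $1+\mathfrak m$. Within $D$, we have $\sz{\beta_i-x}=\Delta$ by Krasner's lemma, and $\sz{\beta'_i-x}\le\Delta$. Equality of Swan conductors and \eqref{EqSwan} force $\sz{\beta_i'-x}=\Delta$ there too. So Lemma \ref{LemTwist}(a) applies with $\delta=0$, and gives
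\[
\epsilon(\sigma'\otimes\Ind(\nu\eta))/\epsilon(\sigma'\otimes\Ind\nu)=\eta\Big(\prod_i(\beta'_i-x)\Big)^{-1}.
\]
The same holds for $\sigma$. Thus $\Phi'(t)/\Phi(t)\in1+\mathfrak m$, which proves \eqref{EqAgree}.

We first take $t=0$ and $\nu=\theta_0^{-1}$. If $f_1\ge2$, we also choose two non-conjugate non-zero elements of degree $r=\lfloor f_1/2\rfloor$ over $k_K$; this is possible because $|k_K|\ge5$. We lift each to a unit $\tilde y$ of the unramified extension of degree $r$, and take $t$ with $t^{e_1}=\kappa\tilde y$. Then $[K(t):K]\le e_1r\le n_1/2$.

The polynomial $\bar\Phi'-\bar\Phi$ has degree less than $f_1$ and at least $2\lfloor f_1/2\rfloor+1\ge f_1$ zeros. So it vanishes. By \eqref{EqRed} we get $\sz{\Phi'(b)}<n_1\Delta$. Hence, after conjugating, $\sz{\beta'-\beta}<\Delta$. Krasner's lemma gives $E'=E$. Put $\chi=\theta'/\theta$ and $\delta=\beta'-\beta$. Equality of determinants says that $\chi$ is trivial on $F^\times$.
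\end{proof}

\subsection{A graded form of Thue's lemma}

For a subfield $L\subset\bar F$, let $\gr L=\bigoplus_y\gr^yL$, where $\gr^yL$ is the quotient of $\{v\ge y\}$ by $\{v>y\}$. This is an integral domain in which every non-zero homogeneous element is invertible. Each $z\in L^\times$ has a leading term in $\gr^{v(z)}L$.

\begin{lemma}\label{LemGraded}
Let $\beta$ have degree $n<p$ over $F$. There is a set $\mathcal D\subset F[X]$, consisting of $1$ and at most $\log_2n$ other non-zero polynomials of degree at most $n/2$, with the following property. The leading terms of the elements
\[
C(\beta)/A(\beta),\qquad A\in\mathcal D,\quad 0\ne C\in F[X],\quad\deg C\le n/2,
\]
span $\gr F(\beta)$ additively.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $\Delta$ be the least distance between two conjugates of $\beta$, and define $D,\beta_0,K,n_1$ as in \S\ref{SubFirst}. Put $n_0=[K:F]\le n/2$ and $b=\beta-\beta_0$.

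The $n_1$ conjugates of $b$ over $K$ have size $\Delta$ and mutual distances $\Delta$, so their leading terms are distinct. The leading term of $b$ therefore satisfies no homogeneous equation of degree less than $n_1$ over $\gr K$. Hence the leading terms of $1,b,\dots,b^{n_1-1}$ form a basis of $\gr F(\beta)$ over $\gr K$.

Let $\phi$ be the minimal polynomial of $\beta_0$. The other conjugates of $\beta_0$ lie outside $D$, so the leading term of $\phi(\beta)$ is that of $b$ times an element of $\gr K$. With $r=\lfloor n_1/2\rfloor$, we conclude that the leading terms of
\[
\phi(\beta)^j,\qquad -r\le j\le n_1-1-r,
\]
form a basis as well.

A non-zero polynomial $C$ of degree less than $n_0$ has no root in $D$. So $C(\beta)$ and $C(\beta_0)$ have the same leading term, and these exhaust the non-zero homogeneous elements of $\gr K$. For $0\le j<r$ we use the fractions $C\phi^j/1$. For $-r\le j<0$ we use $C\phi^{j+r}/\phi^r$. All degrees are at most $rn_0\le n/2$.

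If $n_1$ is odd, the exponent $j=r$ remains. Let $\mathcal D_0$ be the set given by induction for $\beta_0$. We use the fractions $C\phi^r/A$ with $A\in\mathcal D_0$ and $\deg C\le n_0/2$. Their numerators have degree at most $rn_0+n_0/2=n/2$. Thus $\mathcal D=\mathcal D_0\cup\{\phi^r\}$ works in both cases.
\end{proof}

\subsection{Proof of Theorem \ref{ThmB}(1)}

By Proposition \ref{PropZero} we may assume that $\Delta>0$. We use the twists of Proposition \ref{PropField}, so that a rival is $\Ind(\theta\chi)$ with $\sz\delta<\Delta$. A polynomial $A$ of degree at most $n/2$ has all its roots at distance at least $\Delta$ from $\beta$. So Corollary \ref{CorTwist} applies to it, through condition (a).

The spaces $\bigoplus_{0<y\le1}\gr^yE$ and $\bigoplus_{0<y\le1}\gr^yF$ have dimensions $nm$ and $m$ over $\mathbb F_p$. By Lemma \ref{LemGraded}, there are $(n-1)m$ elements
\[
z_i=C_i(\beta)/A_i(\beta),\qquad A_i\in\mathcal D,\quad\deg C_i\le n/2,\quad 0<v(z_i)\le1,
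\]
whose leading terms span the first space modulo the second. We add the twists $\tau_A$ for $A\in\mathcal D\setminus\{1\}$, and the twists $\tau_{A_i+C_i}$.

We claim that $\chi$ is now tame. Suppose instead that $\sz\delta>0$. Write $\sz\delta=j+y$, with $j\ge0$ an integer and $0<y\le1$. Since $\sz{p^j\delta}=y$, the map
\[
\omega(z)=\psi_E(p^j\delta z)
\]
is a non-trivial character of $\gr^yE$. It is trivial on $\gr^yF$, because $\psi_E(\delta z)=\chi(\exp z)=1$ for $z\in\PP_F$.

Take $i$ with $v(z_i)=y$, and drop the index from $A_i$, $C_i$ and $z_i$. On the open disc $\sz t<\Delta$, neither $A(\beta+t)$ nor $C(\beta+t)$ vanishes. Their quotient therefore has constant valuation $y>1/(p-1)$. By Cauchy's estimates,
\[
\log\Big(1+\frac{C(\beta+t)}{A(\beta+t)}\Big)=\sum_{k\ge0}a_kt^k,\qquad\sz{a_k}\le-y-k\Delta.
\]
Moreover $a_0=\log(1+z)$ has the same leading term as $z$. Dividing the formulas of Corollary \ref{CorTwist} for $A+C$ and for $A$, we find that a rival satisfies
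\begin{equation}\label{EqKey}
\psi_E\Big(\sum_{k\ge0}\frac{a_k\delta^{k+1}}{k+1}\Big)=1.
\end{equation}

We have $\Delta-\sz\delta\ge1/e(E|\Qp)>1/(p-1)$ and $v(k+1)\le k/(p-1)$. So for $k\ge1$ the $k$th term has size at most
\[
\sz\delta-y-k(\Delta-\sz\delta)+v(k+1)<j.
\]
Raising \eqref{EqKey} to the power $p^j$ removes all these terms and leaves $\omega(z)=1$. As this holds for every $z_i$ of valuation $y$, the character $\omega$ is trivial. This contradiction proves the claim.

We may now take $\delta=0$, and the quotient in Corollary \ref{CorTwist} is $\chi(A(\beta))^{-1}$. The group $E^\times/U_E^1$ has two generators. By \eqref{EqThue}, four more twists force $\chi=1$. In total we have used at most $(n-1)m+\log_2n+10$ twists. \qed

\begin{remark}\label{RemMiddle}
If $\Delta=1/e(E|\Qp)$, then $\sz\delta<\Delta$ already makes $\chi$ tame, so ten twists suffice. This covers the simple supercuspidals, the middle supercuspidals of \cite{LS}, and the $k$-middle supercuspidals of \cite{AHL}. In depth zero we may take $K=F$, and then $e(E|F)=1$. The proof of Proposition \ref{PropZero} shows that an absolutely bounded number of twists suffices in that case too.
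\end{remark}

\section{Arbitrary $p$-adic fields}\label{SecAll}

In this section $p$ is arbitrary. We first show that every representation is monomial up to a factor of bounded slope.

\subsection{The roots of a representation}

\begin{lemma}\label{LemPrim}
Every irreducible representation of $W_F$ of dimension at most $n$ has the form $\Ind_{E/F}(\theta\otimes\rho)$, where $\theta$ is a character and $\slp(\rho)$ is bounded. We may take $\rho$ trivial if $\dim\rho=1$.
\end{lemma}

\begin{proof}
Write the representation as $\Ind_{E/F}\rho_1$, with $\rho_1$ primitive of dimension $k$. If $k=1$, take $\theta=\rho_1$.

In general, an unramified twist of $\rho_1$ has finite image, and every abelian normal subgroup of that image is scalar. Let $M/E$ be the Galois extension cut out by the projective representation. By Jordan's theorem with Schur's bound \cite[\S36]{CR}, we have $\log[M:E]=O(k^2)$. So $v(\mathfrak d_{M/E})$ is bounded.

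Let $b$ be a parameter of $\det\rho_1$. Choose $\theta$ with parameter $b/k$, and put $\rho=\theta^{-1}\otimes\rho_1$. Then $W_M$ acts in $\rho$ through a character $\lambda$, and $\lambda^k$ has parameter $0$. Hence $\slp(\lambda)\le v(k)+1$.

Let $\mathsf d$ be the exponent of $\mathfrak d_{M/E}$, and let $\mathsf e=e(M|E)$. By the formula for the Herbrand function \cite[Ch.~IV, \S3]{Se1}, the upper breaks of $M/E$ are at most $2\mathsf d/\mathsf e$, and $\psi_{M/E}(u)\ge\mathsf eu-\mathsf d$. Beyond the last break we have $W_E^u=W_M^{\psi_{M/E}(u)}$. Therefore $\slp(\rho)\le\slp(\lambda)+2v(\mathfrak d_{M/E})$.
\end{proof}

Let $\sigma'$ be semisimple of dimension $n$. For each irreducible constituent, fix such a presentation and a parameter of its character $\theta$. List the images of this parameter under all embeddings of $E$, each repeated $\dim\rho$ times. In all we obtain $n$ elements $\beta'_1,\dots,\beta'_n$, which we call the \emph{roots} of $\sigma'$. Put
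\[
\Phi_{\sigma'}=\prod_i(X-\beta_i')\in F[X].
\]

\begin{lemma}\label{LemRoots}
Let $[K:F]<n$, and let $\nu$ be a character of $K^\times$ with parameter $-x$.
\begin{enumerate}
\item The quantity $\dfrac{\sw(\sigma'\otimes\Ind_{K/F}\nu)}{e[K:F]}-\sum_i\sz{\beta'_i-x}^+$ is bounded.
\item Let $\eta$ be a character of $K^\times$ with $\slp(\eta)\le h$. If $\sz{\beta'_i-x}\ge2h+B$ for all $i$, where $B$ is a suitable bounded number, then
\[
\epsilon(\sigma'\otimes\Ind(\nu\eta))/\epsilon(\sigma'\otimes\Ind\nu)=\eta\big((-1)^n\Phi_{\sigma'}(x)\big)^{-1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The representation $\sigma'|_{W_K}\otimes\nu$ is a sum of terms $\Ind_{L/K}(\xi\otimes\rho)$. In each term, $\xi$ is a character with parameter $\beta'_i-x$ for some $i$, and $\slp(\rho)$ is bounded. By Lemma \ref{LemParam}, every slope of $\xi\otimes\rho$, divided by $e(L|\Qp)$, differs from $\sz{\beta_i'-x}^+$ by a bounded amount. The formula for the conductor of an induced representation then gives (1), since $v(\mathfrak d_{L/F})$ is bounded.

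For (2), apply Theorem \ref{ThmDH} with $V=\xi$, $W=\rho\otimes\eta$ and $W'=\rho$. The term contributes $\eta(\mathrm N_{L/K}c)^{-\dim\rho}$, where $c$ represents $\xi$. By Lemma \ref{LemParam}, we may replace $c$ by $\beta'_i-x$.
\end{proof}

\subsection{Reduction to a finite list}

\begin{proposition}\label{PropList}
Let $\sigma$ be irreducible of dimension $n$. There are a set $T$ of at most $Bm$ twists of rank at most $n/2$, and a set $\Sigma$ of at most $p^{Bm}$ irreducible representations, with the following property. Let $\sigma'$ be semisimple of dimension $n$, with the same determinant as $\sigma$ and the same gamma factors against $T$. Then every irreducible constituent of $\sigma'$ is an unramified twist of a member of $\Sigma$.
\end{proposition}

\begin{proof}
Write $\sigma=\Ind_{E/F}(\theta\otimes\rho)$, with roots $\beta=\beta_1,\dots,\beta_n$. Put $\Delta=\min_{i>1}\sz{\beta_i-\beta}$, which is $-\infty$ if there is a repeated root. Let $K$ be the fixed field of the stabilizer of the closed disc of radius $\Delta$ about $\beta$. This disc contains $n/[K:F]\ge2$ roots. Their mean $\beta_0$ lies in $K$, and
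\[
\sz{\beta_0-\beta}\le\Delta+\log_2n.
\]
We distinguish two cases, using a bounded threshold $R$ which is chosen in the second case.

\smallskip
\noindent\emph{Case 1: $\Delta\le R$.}
Take for $T$ the single twist $\Ind_{K/F}\nu$, where $\nu$ has parameter $-\beta_0$. Lemma \ref{LemRoots}(1), averaged over the conjugates of $\beta_0$, and \eqref{EqG} show that
\[
\sum_iG(t(\beta'_i))-nG(t(\beta))
\]
is bounded. Now $t(\beta)$ is bounded, $G(t(\beta))\le G(0)+nt(\beta)$, and $G(u)\ge G(0)+u$. So every $t(\beta_i')$ is bounded. Thus there is a disc $D$ of bounded radius about $\beta_0$ such that each constituent of $\sigma'$ is $\Ind_{E'/F}(\theta'\otimes\rho')$, with $\slp(\rho')$ bounded and with a parameter of $\theta'$ in $D$.

For each field $E'\subset\bar F$ of degree at most $n$ which meets $D$, fix a character $\theta_{E'}$ with a parameter in $D$. By Lemma \ref{LemParam}, the constituent is $\Ind_{E'/F}(\theta_{E'}\otimes\rho'')$, where $\rho''$ is irreducible and $\slp(\rho'')$ is bounded.

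Serre's mass formula \cite{Se2}, together with the bound on the different, shows that there are at most $p^{Bm}$ fields $E'$. For each of them, Lemma \ref{LemCount} gives at most $p^{Bm}$ classes $\rho''$ up to unramified twist. Unramified characters of $W_{E'}$ extend to $W_F$, so this gives the set $\Sigma$.

\smallskip
\noindent\emph{Case 2: $\Delta>R$.}
Here the roots are distinct, so $\sigma=\Ind_{E/F}\theta$ and $E=F(\beta)$ has degree $n$. We show that $\Sigma=\{\sigma\}$ works. Let $h$ be a bounded number, to be chosen. The threshold $R$ will be bounded, but large in terms of $h$. The bounded numbers $B_1,B_2$ below depend on neither $h$ nor $R$.

Put $x_i=\beta_0+ip^{-\lceil\Delta\rceil}\in K$ for $1\le i\le2n$. Then
\[
\sz{x_i-x_j}\ge\Delta-\log_2(2n)\quad(i\ne j),\qquad\sz{x_i-\beta}\le\Delta+\log_2(2n).
\]
By Krasner's lemma, each $x_i$ is at distance at least $\Delta$ from all roots of $\sigma$. A root of $\sigma'$ is at distance less than $\Delta-\log_2(2n)$ from at most one $x_i$. So at least $n$ of the $x_i$ are at distance at least $\Delta-\log_2(2n)$ from all roots of $\sigma'$. Call these points good.

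The group $\OO_K^\times$ has at most $[K:\Qp]+1$ topological generators. Hence there are at most $[K:\Qp]+2$ characters $\eta$ of $K^\times$ whose common kernel is $\{1+z:v(z)>h\}$. Choose characters $\nu_i$ with parameters $-x_i$, and put all the twists $\Ind\nu_i$ and $\Ind(\nu_i\eta)$ into $T$. For $R$ large, Lemma \ref{LemRoots}(2) gives
\[
v\big(\Phi_{\sigma'}(x_i)/\Phi_\sigma(x_i)-1\big)>h\qquad\text{at every good point }x_i.
\]

Put $\Lambda=\Delta+\sum_{j>1}\sz{\beta-\beta_j}$. Then $\sz{\Phi_\sigma(x_i)}\le\Lambda+B_1$ for all $i$. The polynomial $\Phi_{\sigma'}-\Phi_\sigma$ has degree less than $n$. By Lagrange interpolation at $n$ good points,
\[
\sz{(\Phi_{\sigma'}-\Phi_\sigma)(\beta+t)}\le\Lambda-h+B_2\qquad\text{for }\sz t\le\Delta.
\]
On the other hand, $\Phi_\sigma(\beta+t)$ has no constant term. Its coefficient of $t^k$ has size at most $\Lambda-k\Delta$, with equality for $k=1$.

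Take $h\ge B_2+4$. The Newton polygon of $\Phi_{\sigma'}(\beta+t)$ then shows that this polynomial has exactly one root $\delta$ of size less than $\Delta$. This root lies in $E$, and
\begin{equation}\label{EqDelta}
\sz\delta\le\Delta-h+B_2.
\end{equation}
By Krasner's lemma, the root $\beta+\delta$ of $\sigma'$ generates $E$, which has degree $n$. Therefore $\sigma'=\Ind_{E/F}(\theta\chi)$, where $\chi$ has parameter $\delta$. The determinant condition makes $\chi$ trivial on $F^\times$.

The group $E^\times$ has at most $nm+2$ topological generators. Write each of them as $A_1(\beta)/A_2(\beta)$ by \eqref{EqThue}, and put the twists $\tau_{A_1}$ and $\tau_{A_2}$ into $T$. The roots of these polynomials are at distance at least $\Delta$ from $\beta$. So Corollary \ref{CorTwist} applies through condition (b), and gives $\chi(A(\beta))=\psi_E(-H_A(\delta))$ for each of them. The expansion
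\[
\int_0^\delta\log(1+t/b)\,dt=\delta\sum_{k\ge1}\frac{(-1)^{k-1}(\delta/b)^k}{k(k+1)}
\]
shows that $\sz{H_A(\delta)}\le2\sz\delta-\Delta+1$.

Let $j$ be the least non-negative integer greater than $2\sz\delta-\Delta+1$. Then $\chi^{p^j}$ is trivial on all the generators, so $\chi^{p^j}=1$. Thus $p^j\delta$ is a parameter of the trivial character, and \eqref{EqDual} gives
\[
\sz\delta-j\le1+v(\mathfrak d_{E/F}).
\]
If $j>0$, then $j\le2\sz\delta-\Delta+2$, and \eqref{EqDelta} gives $\sz\delta-j\ge h-B_2-2$. These two inequalities are incompatible for a suitable bounded $h$. Hence $j=0$ and $\chi=1$. We have used $O(n^2m)$ twists.
\end{proof}

\subsection{Proof of Theorem \ref{ThmA}}

Suppose first that $\sigma$ is irreducible. We use the twists of Lemma \ref{LemCentral} and Proposition \ref{PropList}, and the duals of the members of $\Sigma$ of dimension at most $n/2$. Let $\sigma'$ have the same gamma factors as $\sigma$ against all of these.

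If $\sigma'$ were reducible, it would contain an unramified twist of some $\sigma_1\in\Sigma$ of dimension at most $n/2$. Then $\sigma'\otimes\sigma_1^\vee$ would have an unramified constituent, while $\sigma\otimes\sigma_1^\vee$ has none. This contradicts \eqref{EqShape}. So $\sigma'$ is irreducible. As its determinant is fixed, it lies in a list of at most $n|\Sigma|$ representations, which depends only on $\sigma$. The local converse theorem gives one more twist for each member of the list other than $\sigma$.

Now let $\sigma$ be semisimple. For each constituent $\sigma_1$ of dimension at most $n/2$, use the twist $\sigma_1^\vee$. By \eqref{EqShape}, every unramified twist of $\sigma_1$ then occurs in $\sigma'$ and in $\sigma$ with the same multiplicity. Cancel these constituents from both sides. What remains of $\sigma$ is either zero or irreducible of dimension $n_0>n/2$. In the second case, multiplicativity reduces us to the irreducible case in dimension $n_0$. Altogether we have used at most $p^{Bm}$ twists. \qed

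\section{Twists of rank $n-1$ and lower bounds}\label{SecRank}

In this section $F$ may have any characteristic.

\subsection{An orthogonality relation}

\begin{proposition}\label{PropOrth}
Let $\pi$ be a unitary supercuspidal representation of $\GL(n,F)$. There is a probability measure $\mu$ on the tempered dual of $\GL(n-1,F)$ such that
\[
\int\frac{\gamma(\frac12,\pi'\times\tau,\psi_F)}{\gamma(\frac12,\pi\times\tau,\psi_F)}\,d\mu(\tau)=0
\]
for every supercuspidal $\pi'\not\cong\pi$ with the same central character.
\end{proposition}

\begin{proof}
Let $H=\GL(n-1,F)$, and let $N$ be its upper triangular unipotent subgroup. Let $\mathcal K=C_c^\infty(N\backslash H,\psi_F)$, with its $L^2$ inner product. To a Whittaker function $W$ of $\pi$ attach the functions
\[
W_1(h)=W\begin{pmatrix}h&0\\0&1\end{pmatrix},\qquad W_2(h)=W\begin{pmatrix}0&1\\h&0\end{pmatrix}.
\]
Both maps are bijections from the Whittaker model onto $\mathcal K$ \cite{GK}. We use the first to realize $\pi$ on $\mathcal K$, and we write $\Gamma$ for the map $W_1\mapsto W_2$. Define $\Gamma'$ in the same way for $\pi'$.

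An element $g_1$ of the mirabolic subgroup acts on $W_1$ by a unitary operator $\rho_1(g_1)$ which does not depend on $\pi$. An element $g_2=\left(\begin{smallmatrix}I&0\\x&1\end{smallmatrix}\right)$ acts on $W_2$ as multiplication by $\psi_F((xh^{-1})_1)$. This operator is also unitary and independent of $\pi$. Every $g$ with $(g^{-1})_{nn}\ne0$ factors uniquely as $zg_2g_1$ with $z$ central. For such $g$ and any $\xi\in\mathcal K$, we therefore have
\begin{equation}\label{EqInner}
\langle\Gamma'\pi'(g)\xi,\Gamma\pi(g)\xi\rangle=\langle\Gamma'\rho_1(g_1)\xi,\Gamma\rho_1(g_1)\xi\rangle.
\end{equation}

For tempered $\tau$, and $W_\tau$ in its $\psi_F^{-1}$-Whittaker model, the functional equation \cite[Theorem 2.7]{JPSS} at $s=\frac12$ reads
\[
\int_{N\backslash H}W_2W_\tau=\omega_\tau(-1)^{n-1}\gamma(\tfrac12,\pi\times\tau,\psi_F)\int_{N\backslash H}W_1W_\tau.
\]
The gamma factor here has absolute value one. So, in the Whittaker--Plancherel decomposition of $L^2(N\backslash H,\psi_F)$ \cite{Del}, both $\Gamma$ and $\Gamma'$ are multiplication operators. For a unit vector $\xi$, the right side of \eqref{EqInner} is thus the integral of the quotient of gamma factors against the spectral measure of $\rho_1(g_1)\xi$. That is a probability measure, and it does not depend on $\pi'$.

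By \cite{BK}, the representation $\pi$ is compactly induced from an irreducible representation $\Lambda$ of an open subgroup $\mathbf J$ which contains the centre $Z$ and is compact modulo $Z$. Take a unit vector $\xi$ in $\Lambda\subset\pi$. Let $\mu$ be the average of the above spectral measures over $g\in\mathbf J/Z$. The elements with $(g^{-1})_{nn}=0$ have measure zero and can be ignored.

The integral in the statement is now the value at $(\xi,\xi)$ of the sesquilinear form
\[
(v',v)\longmapsto\int_{\mathbf J/Z}\langle\Gamma'\pi'(g)v',\Gamma\pi(g)v\rangle\,dg
\]
on $\pi'\times\Lambda$. This form is $\mathbf J$-invariant. By Frobenius reciprocity $\pi'$ does not contain $\Lambda$, so the form is zero.
\end{proof}

\begin{corollary}\label{CorLog}
Let $\pi$ be supercuspidal, and let $S$ be a finite non-empty set of other supercuspidals with the same central character. Then at most $1+\log_2|S|$ twists of rank $n-1$ distinguish $\pi$ from every member of $S$.
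\end{corollary}

\begin{proof}
An unramified twist only shifts $s$, so we may assume that $\pi$ is unitary. For $\pi'\in S$, the integrand in Proposition \ref{PropOrth} has absolute value one and mean zero. So it equals $1$ with probability at most $\frac12$. Choose $k=\lfloor\log_2|S|\rfloor+1$ twists independently according to $\mu$. The probability that they fail for some $\pi'$ is at most $2^{-k}|S|<1$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmC}(1) and (2)}

The trivial twist fixes the depth. By Lemma \ref{LemCount}, at most $n^2q^{n(nd+1)}$ supercuspidals have the same depth and central character as $\pi$. Corollary \ref{CorLog} gives
\[
N_{n-1}(\pi)\le2+2\log_2n+n(nd+1)\log_2q\le2n^2(d+1)\log_2q.
\]

Now let $F$ be $p$-adic. If $p>n^2e$, then (2) follows from Theorem \ref{ThmB}(1). Otherwise $p\le n^2m$. After the $Bm$ twists of Proposition \ref{PropList}, at most $np^{Bm}$ supercuspidals remain. By Corollary \ref{CorLog}, a further $Bm\log p\le Bm\log(n^2m)$ twists suffice. \qed

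\subsection{Proof of Theorems \ref{ThmB}(2) and \ref{ThmC}(3)}

Let $E/F$ be unramified of degree $n$. Let $\theta$ be a character of $E^\times$ of slope $d\ge1$ whose $n$ conjugates have distinct restrictions to $U_E^d$. Such a character exists: represent it by $\varpi_F^{-d}u$, where the reduction of $u$ generates $k_E/k_F$. Then $\sigma=\Ind_{E/F}\theta$ is irreducible of slope $d$.

Let $\tau$ be a twist of rank less than $n$. Its restriction to the ramification group $W_F^d=W_E^d$ cannot contain $\theta^{-1}$, since it would then contain all $n$ conjugates. So all slopes of $\theta\otimes\tau|_{W_E}$ are at least $d$.

Put $k=\lceil d/2\rceil$. Let $\mathcal X$ be the $\mathbb F_p$-vector space of characters of $E^\times/F^\times U_E^k$ of order dividing $p$. For $\chi\in\mathcal X$, the representation $\sigma_\chi=\Ind_{E/F}(\theta\chi)$ is irreducible and has the same determinant as $\sigma$. It is isomorphic to $\sigma$ only if $\chi=1$. The tensor products $\sigma_\chi\otimes\tau$ and $\sigma\otimes\tau$ have the same Swan conductor. By Theorem \ref{ThmDH}, there is an element $c_\tau\in E^\times$, independent of $\chi$, such that
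\[
\gamma(\sigma_\chi\otimes\tau)=\chi(c_\tau)^{-1}\gamma(\sigma\otimes\tau).
\]
Each twist therefore imposes just one linear condition on $\chi$. Hence the supercuspidal $\pi$ corresponding to $\sigma$ has $N_{n-1}(\pi)\ge\dim\mathcal X$.

If $F$ is $p$-adic and $d>4e$, then $k>pe/(p-1)$, so $U_E^k$ consists of $p$th powers. The group $U_E^1/U_F^1$ has $\mathbb Z_p$-rank $(n-1)m$, and so $\dim\mathcal X\ge(n-1)m$.

If $F$ has characteristic $p$, let $l$ be the number of integers $0<i<k$ prime to $p$. Then $l\ge(d-2)/4$. The groups $U_E^1/U_E^k$ and $U_F^1/U_F^k$ have $p$-ranks $nfl$ and $fl$. So $\dim\mathcal X\ge(n-1)fl\ge(n-1)f(d-2)/4$. \qed

\end{document}
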